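# A short proof of the Nakayama formula for trimmed double Ore extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu, Van Oystaeyen and Zhang computed the Nakayama automorphism of a trimmed double Ore extension $B$ of a Koszul Artin–Schelter regular algebra $A$. We give a short proof directly from the definition of the Nakayama automorphism. The algebra $B$ is a product of $A$ and a quantum or Jordan plane $C$, and each factor is also a quotient of $B$. One comparison of minimal resolutions determines the automorphism on $A$, and exchanging the factors determines it on $C$. The Ext-algebra of $B$ is not used, and the same argument shows that $B$ is Koszul and regular.

## 1. The theorem and its earlier proofs

Let $k$ be any field. Let $A$ be a Koszul Artin–Schelter (AS) regular algebra of dimension $d$, with Nakayama automorphism $\nu_A$, and put $V=A_1$.

A *trimmed double Ore extension* $B=A_P[y_1,y_2;\sigma]$, with $P=(p,q)\in k^2$, is a graded algebra containing $A$ and elements $y_1,y_2$ of degree one such that

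$$
y_2y_1=p\,y_1y_2+q\,y_1^2,\qquad y_ia=\sigma_{i1}(a)y_1+\sigma_{i2}(a)y_2\quad(a\in A). \tag{1}
$$

The monomials $y_1^iy_2^j$ are required to be a left $A$-basis of $B$, and the monomials $y_2^iy_1^j$ a right $A$-basis [ZZ, ZVZ]. The last condition forces $p\ne0$. The map $\sigma=(\sigma_{ij}):A\to M_2(A)$ is a graded algebra homomorphism. Put

$$
{\det}_r\sigma=\sigma_{22}\sigma_{11}-p\,\sigma_{12}\sigma_{21}-q\,\sigma_{12}\sigma_{11},
\qquad
\mathbb P=\begin{pmatrix}p&0\\-(1+p^{-1})q&p^{-1}\end{pmatrix}.
$$

The transposes of the maps $\sigma_{ij}|_V$ extend to an algebra homomorphism $\sigma^*=(\sigma^*_{ij}):A^!\to M_2(A^!)$ on the Koszul dual of $A$. Each $\sigma_{ij}^*$ acts on the line $A^!_d$ by a scalar. The *homological determinant* $\operatorname{hdet}\sigma\in M_2(k)$ is the matrix of these scalars.

The following is the main theorem of [ZVZ], numbered Theorem 2 there.

**Theorem 1 (Zhu–Van Oystaeyen–Zhang).** *The Nakayama automorphism of $B$ is given by*

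$$
\nu_B|_A=({\det}_r\sigma)^{-1}\nu_A,\qquad
\nu_B\begin{pmatrix}y_1\\y_2\end{pmatrix}=(\operatorname{hdet}\sigma)\,\mathbb P^{-1}\begin{pmatrix}y_1\\y_2\end{pmatrix}.
$$

*The algebra $B$ is Calabi–Yau if and only if ${\det}_r\sigma=\nu_A$ and $\operatorname{hdet}\sigma=\mathbb P$.*

### Earlier proofs

I know of three approaches.

- The original proof [ZVZ] shows that $B$ is Koszul and finds a presentation of $B^!$ and a basis over $A^!$. It then computes fourteen families of products in $B^!$ and solves for the Nakayama automorphism of this Frobenius algebra. Van den Bergh's theorem [VdB2, Theorem 9.2] transfers the answer to $B$. The regularity of $B$, the invertibility of $\sigma$ and several determinant identities are imported from Zhang and Zhang [ZZ].
- Shen, Zhou and Lu [SZL] extend the formula to a class of twisted tensor products, under noetherian hypotheses. They describe the Ext-algebra as a twisted tensor product and analyse its twisting map.
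- Cao, Shen and Wang [CSW] extend Theorem 1 to double Ore extensions with nonzero skew derivations. They construct an explicit resolution of $k$ and compute Yoneda products.

All three compute products in the Ext-algebra of $B$ and then invoke a theorem relating its Nakayama automorphism to that of $B$.

### What is new

The contribution of this paper is the proof. It shows that the two formulas in Theorem 1 are a single formula applied to two different factors, and it derives that formula from the uniqueness of minimal resolutions. It needs no Yoneda products, no Frobenius forms, no transfer theorem and no inverse of $\sigma$. No earlier result about double Ore extensions or twisted tensor products is assumed. The argument works for any two Koszul AS-regular factors, without noetherian hypotheses (Theorem 2). It does not treat nonzero skew derivations.

Several ingredients have precedents, although we prove what we use.

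- The complex $F$ below appears in [ZZ, Theorem 2.2]. Its generalization by Wang, Shen and Lu is recalled in [SZL, §2.2].
- The determinant is described through $\operatorname{Ext}_B(A,B)$ in [SZL].
- The tensor description of $\operatorname{hdet}\sigma$ is in [CSW], extending [MS, Theorem 1.2].
- Reading off a Nakayama automorphism on a quotient imitates the adjunction formula of algebraic geometry. For a quotient by a normal element this is [RRZ, Lemma 1.5].
- Liu, Wang and Wu [LWW] treated ordinary Ore extensions by a direct Hochschild cochain computation.

## 2. Standard facts

Algebras are connected graded or bigraded. Modules are graded accordingly and are bounded below in total degree. Unadorned tensor products are over $k$, and $\Lambda_+$ is the augmentation ideal of an algebra $\Lambda$. For the facts on minimal resolutions and Koszul complexes, see [PP, Chapters 1–2].

**Minimal resolutions.** Nakayama's lemma says that $k\otimes_\Lambda M=0$ implies $M=0$. Every module has a minimal free resolution, unique up to isomorphism. A free resolution is *linear* if its $i$-th term is generated in total degree $i$. Linear resolutions are minimal.

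Write $Q_\Lambda$ for the minimal free resolution of the bimodule $\Lambda$. The augmented complex $Q_\Lambda\to\Lambda$ splits as a complex of right modules. Hence, for a nonzero graded quotient algebra $\Gamma$ of $\Lambda$, the complex $Q_\Lambda\otimes_\Lambda\Gamma$ is the minimal free resolution of the $\Lambda$–$\Gamma$-bimodule $\Gamma$. Taking $\Gamma=k$ shows that $Q_\Lambda$ has the same ranks and generator degrees as the minimal resolution of $k$. In particular, $\Lambda$ is Koszul exactly when $Q_\Lambda$ is linear.

**Koszul complexes.** Let $C=T(Y)/(R)$ be Koszul. Put $K_0=k$, $K_1=Y$ and

$$
K_j=K_j(C)=\bigcap_{s+t=j-2}Y^{\otimes s}\otimes R\otimes Y^{\otimes t}\qquad(j\geq2).
$$

Then $K_j^*=C^!_j$. The minimal resolution of $k$ is $C\otimes K_\bullet$, whose differential multiplies the first two tensor factors. If $C$ is AS-regular of dimension $e$, this complex has length $e$, and its $C$-dual is, up to shifts, the minimal resolution of the right module $k$. In particular $\dim K_e=1$.

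**Bimodule duals.** For a finitely generated free $\Lambda$-bimodule $Q$, put $Q^\vee=\operatorname{Hom}_{\Lambda\text{-}\Lambda}(Q,\Lambda\otimes\Lambda)$. Here Hom uses the outer actions, and $Q^\vee$ is a bimodule through the inner actions $a\cdot(s\otimes t)\cdot b=sb\otimes at$. For a left module $M$ and a right module $M'$ there is a natural isomorphism

$$
M'\otimes_\Lambda Q^\vee\otimes_\Lambda M\;\cong\;\operatorname{Hom}_{\Lambda\text{-}\Lambda}(Q,M\otimes M'). \tag{2}
$$

Indeed, for $Q=\Lambda\otimes\Lambda$ both sides are $M\otimes M'$.

**Nakayama automorphisms.** The algebra $\Lambda$ is *twisted Calabi–Yau of dimension $n$* if the following hold:

- $Q_\Lambda$ has finite total rank;
- $Q_\Lambda^\vee$ has cohomology only in degree $n$;
- $\Omega_\Lambda=H^n(Q_\Lambda^\vee)$ is free as a left module on a homogeneous element $u$, with $ua=\nu_\Lambda(a)u$ for an automorphism $\nu_\Lambda$.

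This is the convention $\operatorname{Ext}^n_{\Lambda^e}(\Lambda,\Lambda^e)\cong\Lambda^{\nu}$ of [ZVZ]. The element $u$ spans the lowest-degree component of $\Omega_\Lambda$, so the *Nakayama automorphism* $\nu_\Lambda$ does not depend on its choice. A connected graded algebra is AS-regular of dimension $n$ if and only if it is twisted Calabi–Yau of dimension $n$ [RRZ, Lemma 1.2].

We need two well-known observations (for the first, compare [LMZ]).

**(a)** *$\nu_\Lambda$ commutes with every graded automorphism $\theta$.* By transport of structure, $\theta$ induces a degree-preserving linear bijection $t$ of $\Omega_\Lambda$ with $t(axb)=\theta(a)t(x)\theta(b)$. Thus $t(u)$ is a nonzero multiple of $u$. Applying $t$ to $ua=\nu_\Lambda(a)u$ gives $\nu_\Lambda\theta=\theta\nu_\Lambda$.

**(b)** *$\Lambda$ is Calabi–Yau, meaning that $\nu_\Lambda$ is inner, if and only if $\nu_\Lambda=\mathrm{id}$.* A unit $z$ has nonzero constant term. So if $\nu_\Lambda(a)z=za$ with $a$ homogeneous, comparing lowest-degree terms gives $\nu_\Lambda(a)=a$.

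## 3. A symmetric formula

In this section $B=\bigoplus_{i,j\ge0}B_{ij}$ is any bigraded algebra satisfying the following hypothesis.

> **(H)** The subalgebras $A=\bigoplus_iB_{i0}$ and $C=\bigoplus_jB_{0j}$ are Koszul AS-regular, of dimensions $d$ and $e$, and both multiplication maps $A\otimes C\to B$ and $C\otimes A\to B$ are bijective.

The hypothesis is symmetric in $A$ and $C$. Since $BC_+=C_+B=\bigoplus_{i\geq 0,\,j>0}B_{ij}$, the algebra $A$ is also the quotient $B/BC_+$.

Write $C=T(Y)/(R)$ and $K_j=K_j(C)$. Consider the $A$-bimodule $N=\bigoplus_iB_{i1}=AY=YA$. A basis of $Y$ is both a left and a right $A$-basis of $N$, so

$$
N^{\otimes_Aj}=A\otimes Y^{\otimes j}=Y^{\otimes j}\otimes A .
$$

Multiplying two adjacent factors in $B$ is an $A$-bimodule map on $N^{\otimes_Aj}$. In either description, it applies the multiplication $Y\otimes Y\to C_2$ to those two factors and leaves the others alone. The common kernel of these maps is therefore a sub-bimodule

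$$
A\otimes K_j=K_j\otimes A\;\subseteq\;N^{\otimes_Aj}. \tag{3}
$$

In particular, a nonzero element $w_C\in K_e$ is both a left and a right basis of $A\otimes K_e$. Hence

$$
w_C\,a=\delta_A(a)\,w_C\qquad(a\in A) \tag{4}
$$

defines a graded automorphism $\delta_A$ of $A$. Exchanging the factors, a nonzero element $w_A\in K_d(A)$ defines a graded automorphism $\delta_C$ of $C$ by $w_A\,c=\delta_C(c)\,w_A$.

**Theorem 2.** *Under (H), the algebra $B$ is Koszul and twisted Calabi–Yau of dimension $n=d+e$, and*

$$
\nu_B|_A=\nu_A\,\delta_A^{-1},\qquad \nu_B|_C=\nu_C\,\delta_C^{-1}.
$$

*Proof.* **Step 1: resolve $A$ over $B$.** Since $B$ is a free right $C$-module,

$$
F=B\otimes_C(C\otimes K_\bullet)=B\otimes K_\bullet
$$

is a resolution of $B\otimes_Ck=A$ by free left $B$-modules. By (3), $F_j$ is a $B$–$A$-sub-bimodule of $B\otimes_AN^{\otimes_Aj}$. The differential multiplies the first two factors, so $F\to A$ is a complex of $B$–$A$-bimodules.

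Put $F^*=\operatorname{Hom}_B(F,B)$, with the actions $(afb)(x)=f(xa)b$. As a complex of right $B$-modules,

$$
F^*=\operatorname{Hom}_C(C\otimes K_\bullet,C)\otimes_CB.
$$

Since $C$ is AS-regular and $B$ is a free left $C$-module, the only cohomology of $F^*$ is $L=H^e(F^*)\cong k\otimes_CB=A$. Thus $L$ is free as a right $A$-module on the class $\lambda$ of the functional $w_C\mapsto1$. By (4),

$$
a\lambda=\lambda\,\delta_A(a)\qquad(a\in A). \tag{5}
$$

**Step 2: compare two resolutions.** The augmented complex $Q_A\to A$ splits as a complex of left $A$-modules, so $F\otimes_AQ_A$ also resolves $A$. Write the $i$-th term of $Q_A$ as $A\otimes X_i\otimes A$. Here $X_i$ is finite-dimensional, lies in degree $i$, and vanishes for $i>d$. The $m$-th term of $F\otimes_AQ_A$ is

$$
\bigoplus_{i+j=m}B\otimes K_j\otimes X_i\otimes A .
$$

So $F\otimes_AQ_A$ is a linear, hence minimal, free resolution of the $B$–$A$-bimodule $A$. By uniqueness of minimal resolutions,

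$$
Q_B\otimes_BA\;\cong\;F\otimes_AQ_A. \tag{6}
$$

Therefore $Q_B$ is linear, has finite total rank, and has length $n$. In particular $B$ is Koszul.

**Step 3: dualize.** We have

$$
\begin{aligned}
A\otimes_BQ_B^\vee
&\cong\operatorname{Hom}_{B\text{-}A}(Q_B\otimes_BA,\;B\otimes A)&&\text{by (2) and adjunction}\\
&\cong\operatorname{Hom}_{B\text{-}A}(F\otimes_AQ_A,\;B\otimes A)&&\text{by (6)}\\
&\cong\operatorname{Hom}_{A\text{-}A}(Q_A,\;F^*\otimes A)&&\text{by adjunction}\\
&\cong Q_A^\vee\otimes_AF^*&&\text{by (2).}
\end{aligned}
$$

These maps respect the inner actions on $B\otimes A$, so they are isomorphisms of complexes of $A$–$B$-bimodules.

The bimodule map $Q_A^\vee\to\Omega_A[-d]$ is a quasi-isomorphism between bounded complexes of free right $A$-modules. It therefore remains a quasi-isomorphism after applying $-\otimes_AF^*$. Hence the only cohomology of $A\otimes_BQ_B^\vee$ is $\Omega_A\otimes_AL$, in degree $n$.

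Let $u$ be the generator of $\Omega_A$. Then $\bar g=u\otimes\lambda$ is a right $A$-basis of $\Omega_A\otimes_AL$, and (5) gives

$$
\bar g\,a=u\otimes\delta_A^{-1}(a)\lambda=\nu_A\delta_A^{-1}(a)\,\bar g\qquad(a\in A). \tag{7}
$$

So $\bar g$ is also a left $A$-basis.

**Step 4: lift to $B$.** Lift $\bar g$ to a bihomogeneous element $g$ of the top term of $Q_B^\vee$. Let $Z$ be the cone of the map of complexes $B[-n]\to Q_B^\vee$ given by $b\mapsto bg$. It is a bounded complex of free left $B$-modules, and $A\otimes_BZ$ is exact by Step 3.

Suppose $Z$ is not exact, and let $H^m(Z)$ be its highest nonzero cohomology. The complex $Z$ splits above degree $m$, so $A\otimes_BH^m(Z)=H^m(A\otimes_BZ)=0$. This contradicts Nakayama's lemma.

Thus $Q_B^\vee$ has cohomology only in degree $n$, and $\Omega_B$ is a free left $B$-module on the class of $g$. The rule $gb=\mu(b)g$ in $\Omega_B$ defines a bigraded algebra endomorphism $\mu$ of $B$. Being bigraded, $\mu$ preserves $A$. Passing to $A\otimes_B\Omega_B$ and using (7) gives $\mu|_A=\nu_A\delta_A^{-1}$.

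The class of $g$ spans the component of $\Omega_B$ of lowest total degree, so $\mu$ is independent of all choices. We may therefore exchange $A$ and C, which gives $\mu|_C=\nu_C\delta_C^{-1}$. Since $B=A\otimes C$, the map $\mu$ is bijective. Hence $B$ is twisted Calabi–Yau with $\nu_B=\mu$. ∎

## 4. Proof of Theorem 1

Let $B=A_P[y_1,y_2;\sigma]$. Put $Y=ky_1\oplus ky_2$ and

$$
r=y_2\otimes y_1-p\,y_1\otimes y_2-q\,y_1\otimes y_1=\sum_{i,j}m_{ij}\,y_i\otimes y_j .
$$

Since $p\neq0$, the algebra $C=T(Y)/(r)$ is a quantum or Jordan plane. It is Koszul AS-regular of dimension $2$, with basis $\{y_1^iy_2^j\}$, and we take $w_C=r$.

**Hypothesis (H).** The left basis of $B$ shows that $C$ embeds in $B$ and that $A\otimes C\to B$ is bijective. By (1) we have $C_jA_i\subseteq A_iC_j$, so $B_{ij}=A_iC_j$ defines a bigrading. The right basis shows that $B=CA$. Each map $C_j\otimes A_i\to B_{ij}$ is therefore surjective, and hence bijective by counting dimensions.

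So Theorem 2 applies, and it remains to identify $\delta_A$, $\delta_C$ and $\nu_C$.

**The map $\delta_A$.** In $N\otimes_AN$, applying (1) twice gives

$$
(y_i\otimes y_j)\,a=\sum_{s,t}\sigma_{is}\sigma_{jt}(a)\;y_s\otimes y_t .
$$

Comparing the coefficients of $y_2\otimes y_1$ in $ra=\delta_A(a)r$ yields

$$
\delta_A=\sigma_{22}\sigma_{11}-p\,\sigma_{12}\sigma_{21}-q\,\sigma_{12}\sigma_{11}={\det}_r\sigma .
$$

**The map $\delta_C$.** In $(VC)^{\otimes_Cd}=V^{\otimes d}\otimes C$, applying (1) $d$ times gives

$$
y_i\,w_A=\sum_j\sigma^{(d)}_{ij}(w_A)\,y_j,
\qquad
\sigma^{(d)}_{ij}=\sum_{i_1,\dots,i_{d-1}}\sigma_{ii_1}\otimes\sigma_{i_1i_2}\otimes\cdots\otimes\sigma_{i_{d-1}j}.
$$

(For $d=0$, $\sigma^{(0)}$ is the identity matrix.) Write $\delta_C^{-1}(y_i)=\sum_jh_{ij}y_j$. Since $y_iw_A=w_A\,\delta_C^{-1}(y_i)$, we get $\sigma^{(d)}_{ij}(w_A)=h_{ij}w_A$.

Because $\sigma^*$ is multiplicative, its entry $\sigma^*_{ij}$ is induced in degree $d$ by the transpose of $\sigma^{(d)}_{ij}$. It therefore acts on $A^!_d=(kw_A)^*$ by $h_{ij}$. With $y=(y_1,y_2)^T$, this says

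$$
\delta_C^{-1}(y)=(\operatorname{hdet}\sigma)\,y .
$$

**The map $\nu_C$.** The Koszul bimodule resolution of $C$ [VdB1, §3] is

$$
0\to C\otimes kr\otimes C\to C\otimes Y\otimes C\to C\otimes C,
$$

where the left-hand differential is

$$
1\otimes r\otimes1\mapsto\sum_{i,j}m_{ij}\,(y_i\otimes y_j\otimes1+1\otimes y_i\otimes y_j).
$$

Dualizing shows that the generator $u$ of $\Omega_C$ satisfies $\sum_im_{is}\,uy_i+\sum_jm_{sj}\,y_ju=0$ for $s=1,2$. Explicitly,

$$
uy_2=q\,uy_1+q\,y_1u+p\,y_2u,\qquad p\,uy_1=y_1u .
$$

Hence $\nu_C(y_1)=p^{-1}y_1$ and $\nu_C(y_2)=(1+p^{-1})q\,y_1+p\,y_2$. That is, $\nu_C(y)=\mathbb P^{-1}y$.

**Conclusion.** Theorem 2 and observation (a) give

$$
\nu_B|_A=\nu_A({\det}_r\sigma)^{-1}=({\det}_r\sigma)^{-1}\nu_A,
\qquad
\nu_B(y)=\nu_C\big((\operatorname{hdet}\sigma)\,y\big)=(\operatorname{hdet}\sigma)\,\mathbb P^{-1}y .
$$

By observation (b), $B$ is Calabi–Yau exactly when $\nu_B=\mathrm{id}$. Since $A$, $y_1$ and $y_2$ generate $B$, this holds exactly when ${\det}_r\sigma=\nu_A$ and $\operatorname{hdet}\sigma=\mathbb P$. ∎

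## 5. Two by-products

The construction of $F$ and the isomorphism (6) use only that $A$ and $C$ are Koszul. Hence a trimmed double Ore extension of any Koszul algebra is Koszul, which is Theorem 1 of [ZVZ].

For a skew polynomial extension $B=A[t;\theta]$, with $\theta$ a graded automorphism, take $C=k[t]$. Then $\delta_A=\theta$ and $\delta_C^{-1}(t)=(\operatorname{hdet}\theta)\,t$. Theorem 2 gives $\nu_B|_A=\theta^{-1}\nu_A$ and $\nu_B(t)=(\operatorname{hdet}\theta)\,t$, which [ZVZ] obtains by a separate computation.

## References

[CSW] Y. Cao, Y. Shen and X. Wang, *Nakayama automorphisms of graded double Ore extensions of Koszul Artin-Schelter regular algebras with nontrivial skew derivations*, arXiv:2507.15252.

[LMZ] J.-F. Lü, X.-F. Mao and J. J. Zhang, *Nakayama automorphism and applications*, arXiv:1408.5761.

[LWW] L.-Y. Liu, S.-Q. Wang and Q.-S. Wu, *Twisted Calabi-Yau property of Ore extensions*, arXiv:1205.0893.

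[MS] I. Mori and S. P. Smith, *m-Koszul Artin-Schelter regular algebras*, arXiv:1502.06015.

[PP] A. Polishchuk and L. Positselski, *Quadratic Algebras*, University Lecture Series 37, American Mathematical Society, 2005.

[RRZ] M. Reyes, D. Rogalski and J. J. Zhang, *Skew Calabi-Yau algebras and homological identities*, Adv. Math. 264 (2014), 308–354; arXiv:1302.0437.

[SZL] Y. Shen, G.-S. Zhou and D.-M. Lu, *Nakayama automorphisms of twisted tensor products*, arXiv:1708.05317.

[VdB1] M. Van den Bergh, *Noncommutative homology of some three-dimensional quantum spaces*, K-Theory 8 (1994), 213–230.

[VdB2] M. Van den Bergh, *Existence theorems for dualizing complexes over non-commutative graded and filtered rings*, J. Algebra 195 (1997), 662–679.

[ZVZ] C. Zhu, F. Van Oystaeyen and Y. Zhang, *Nakayama automorphisms of double Ore extensions of Koszul regular algebras*, arXiv:1401.0330.

[ZZ] J. J. Zhang and J. Zhang, *Double Ore extensions*, J. Pure Appl. Algebra 212 (2008), 2668–2690.
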